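\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cent}{\mathfrak{c}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\KR}{\mathrm{KR}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\begin{center}
{\Large \bf Weyl and Kirillov-Reshetikhin Modules\\[2mm] for Toroidal Lie Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
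\end{center}

\begin{abstract}
This paper concerns the universal integrable highest weight modules for toroidal Lie algebras in two variables. Their characters were previously computed at level one. We determine the graded characters of the Weyl modules and of the Kirillov-Reshetikhin modules at every level and in every affine type, allowing a further twist by a diagram automorphism whose orbits contain no adjacent nodes. The proof uses the vertex algebra generated by a local system of twisted fields, together with twisted modules for an unfolded lattice vertex algebra. We then prove the toroidal forms of the Chari-Pressley conjecture on Weyl modules and of the Feigin-Loktev conjecture on fusion products of Kirillov-Reshetikhin modules. The results extend to a class of Kac-Moody types which contains all symmetric ones.
\end{abstract}

\section{Introduction}
Toroidal Lie algebras are the universal central extensions of multi-loop algebras. In two variables, such an algebra is a central extension of the loop algebra, possibly twisted, of an affine Kac-Moody algebra (see \cite{MRY}, \cite{CJKT}). Its integrable highest weight modules need not be irreducible, and the universal ones are called Weyl modules.

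For loop algebras of finite dimensional simple Lie algebras, Weyl modules were introduced by Chari and Pressley \cite{CP}. Their conjecture says that a local Weyl module has the size of a tensor product of fundamental ones. It is now a theorem (see \cite{CLo}, \cite{FoL}, \cite{N1}, and \cite{FK}, \cite{CIK} for twisted algebras). So is the conjecture of Feigin and Loktev \cite{FL} that a fusion product does not depend on its parameters, in the case of Kirillov-Reshetikhin modules (see \cite{AK}, \cite{DK}, \cite{N2}). The toroidal theory was begun by Chari and Le \cite{CLe}. Kodera \cite{Ko} computed the characters of level one Weyl modules by means of vertex representations, and further level one results were obtained in \cite{MPS} and \cite{PS}. To our knowledge, the characters at higher levels and the toroidal forms of the two conjectures have remained open.

In this paper we settle these problems. Our starting point is the idea by which Kong, Li, Tan and Wang \cite{KLTW}, extending \cite{Li}, related twisted toroidal Lie algebras to vertex algebras. On a restricted module, the generating functions in one loop variable are mutually local. They generate an algebra on which that variable is no longer twisted, and for which the original module is a twisted module. We use this to bound the poles of correlation functions by an $\fsl_2$ computation inside the generated algebra. We then go in the opposite direction, from twisted modules for a vertex algebra to modules for the Lie algebra, to show that the bounds are attained. The remaining loop variable is absorbed into the root grading, so ordinary vertex algebras suffice.

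Let us describe the results more precisely. Let $A=(a_{ij})_{i,j\in I}$ be an affine Cartan matrix with derived Kac-Moody algebra $\g$. Let $\tau$ be the universal central extension of $\g\otimes\C[t^{\pm1}]$, and $\tau^{\ge0}$ its current subalgebra. To a family of partitions $\nu=(\nu_i)_{i\in I}$ we attach a graded $\tau^{\ge0}$-module $W(\nu)$, defined by generators and relations. It is a graded local Weyl module when all parts equal $1$, and a Kirillov-Reshetikhin module when there is a single part. Set $\nu_i(a)=\sum_k\min(a,\nu_{ik})$, where the $\nu_{ik}$ are the parts of $\nu_i$, and set
\begin{equation}\label{eB}
B(i,a;j,b)=\begin{cases}2\min(a,b)&\text{if }i=j,\\ -\min(|a_{ij}|b,\,|a_{ji}|a)&\text{if }i\ne j.\end{cases}
\end{equation}
We prove that the graded character of $W(\nu)$ is $\chi_\nu/\chi_\emptyset$, where
\[
\chi_\nu=\sum_{(m_{ia})}q^{\frac12\sum B(i,a;j,b)m_{ia}m_{jb}-\sum\nu_i(a)m_{ia}}\prod_{i\in I,\,a\ge1}\frac{e^{-am_{ia}\alpha_i}}{(q;q)_{m_{ia}}}
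\]
and $\chi_\emptyset$ is an explicit infinite product. It follows that multiplicities are given by the unrestricted fermionic formula of Kirillov and Reshetikhin, corrected by an Euler product in $e^{-\delta}$ (Corollary \ref{ctor}). We then show that $W(\nu)$ is the fusion product of Kirillov-Reshetikhin modules at arbitrary distinct points (Theorem \ref{tfusion}). Finally, we show that every global Weyl module is free over its highest weight algebra, and that every local Weyl module has the character of a tensor product of fundamental ones (Theorem \ref{tweyl}). The character formula and these two theorems are proved for twisted loop algebras of $\g$ as well, and for every symmetrizable $A$ in which one of $a_{ij},a_{ji}$ always divides the other. We do not treat three or more loop variables.

Note that the sums $\chi_\nu$ have appeared before. For symmetric $A$ and parts equal to $1$, the ratio $\chi_\nu/\chi_\emptyset$ is Hausel's generating function \cite{Ha} for the Betti numbers of the quiver varieties of \cite{Na}. These numbers are therefore the graded weight multiplicities of Weyl modules. At $q=1$ the ratio is a monomial in the canonical solution of the $Q$-system \cite{KNT}, and related recursions for quantum toroidal algebras were proved in \cite{He}. We use neither geometry nor quantum groups.

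Several ingredients are borrowed. The filtration of correlation functions is due to Feigin and Stoyanovsky \cite{FS}, and it gave upper bounds for fusion products in \cite{AK}. Projection onto lattice weights goes back to Georgiev \cite{G} (cf. \cite{BuK}, \cite{BS}). The relations defining $W(\nu)$ are those of Naoi \cite{N2} in finite type. We apply the filtration to a module induced from $W(\nu)$, where a lattice shows it to be exact, and we recover $W(\nu)$ by division.

There are three further sections. Section 2 introduces the Lie algebras and the modules $W(\nu)$. Section 3 constructs the two vertex algebras and their twisted modules. Section 4 computes the characters and proves the theorems on fusion products and Weyl modules.

\section{Twisted toroidal Lie algebras and the modules $W(\nu)$}
In this section, we present the Lie algebras by generators and relations, define the modules $W(\nu)$, and reduce their relations to rank one.

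We work over $\C$, and $\N$ is the set of nonnegative integers. Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix, with positive integers $d_i$ such that $d_ia_{ij}=d_ja_{ji}$. Let $\sigma$ be a permutation of $I$ with $a_{\sigma i,\sigma j}=a_{ij}$ and $\sigma^N=1$. Then $d_{\sigma i}=d_i$. We assume the following throughout.
\begin{itemize}
\item[(H1)] If $a_{ij}\ne0$, then one of $a_{ij},a_{ji}$ divides the other.
\item[(H2)] If $i\ne j$ lie in the same $\sigma$-orbit, then $a_{ij}=0$.
\end{itemize}
Condition (H1) holds in finite, affine and symmetric types. Fix a set $J\subset I$ of orbit representatives. Let $o_i$ be the size of the orbit of $i$, and set
\[
N_i=N/o_i,\qquad \bar a_{ij}=\sum_{k=0}^{o_i-1}a_{\sigma^ki,j},\qquad K=\max_{i,j}|a_{ij}|,\qquad \omega=e^{2\pi\sqrt{-1}/N}.
\]

Let $\g$ be the derived Kac-Moody algebra of $A$. It has Chevalley generators $e_i,f_i,h_i$, with $[h_i,e_j]=a_{ij}e_j$, and an invariant form with $\<e_i,f_i\>=d_i^{-1}$. Denote by $\fa$ the span of these generators. For a vector $u$ in any space on which $\sigma$ acts, and for $p\in\frac1N\Z$, write
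\[
u^{[p]}=\frac1N\sum_{k=0}^{N-1}\omega^{-kNp}\sigma^ku.
\]

\begin{de}
The Lie algebra $\tau_\sigma$ is generated by a central element $\cent$ and by elements $u(p)$, for $p\in\frac1N\Z$, which are linear in $u\in\fa$ and satisfy $(\sigma u)(p)=\omega^{Np}u(p)$. Put $u(x)=\sum_pu(p)x^{-p-1}$. If $(u,u')$ is $(e_i,e_j)$ or $(f_i,f_j)$, with $i,j$ in different orbits, we impose
\begin{equation}\label{eserre}
(x_1-x_2)^K[u(x_1),u'(x_2)]=0,\qquad (\ad u(0))^{1-\bar a_{ij}}u'(x)=0.
\end{equation}
For every other pair of Chevalley generators we impose
\begin{equation}\label{ebracket}
[u(p),u'(p')]=[u^{[p]},u'](p+p')+p\<u^{[p]},u'\>\delta_{p+p',0}\,\cent.
\end{equation}
When $N=1$ we write $\tau$ for $\tau_\sigma$.
\end{de}

As $K\ge2$, the first relation in (\ref{eserre}) holds for all $u,u'\in\fa$. We have $e_i(p)=f_i(p)=h_i(p)=0$ unless $o_ip\in\Z$. For $i\in J$ and $n\in\Z$, set
\[
E_{i,n}=o_ie_i(n/o_i),\qquad F_{i,n}=o_if_i(n/o_i),\qquad H_{i,n}=o_ih_i(n/o_i).
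\]
For fixed $i$ these satisfy the relations of affine $\fsl_2$. We put $z=x^{1/N}$ and, for a series attached to the node $i$, we put $y=z^{N_i}=x^{1/o_i}$. Set
\[
F_i(y)=\sum_{n\in\Z}F_{i,n}y^{-n-1}=o_iy^{-1}xf_i(x),\qquad F_i^+(y)=\sum_{n\ge0}F_{i,n}y^{-n-1}.
\]
We also define $u[\varphi]$ linearly in $\varphi\in\C[z^{\pm1}]$ by $u[z^n]=u(n/N)$.

Give $u(p)$ the {\em degree} $Np$. Give $e_i(p)$, $f_i(p)$, $h_i(p)$ the {\em weights} $\alpha_i$, $-\alpha_i$, $0$ in $\bigoplus_{i\in J}\Z\alpha_i$, where $\alpha_{\sigma i}=\alpha_i$. Let $\fn$ be the subalgebra generated by all $f_i(p)$. Let $\tau_\sigma^{\ge0}$, $\fn^{\ge0}$ and $\fb^{\ge0}$ be the subalgebras generated, for $p\ge0$, by all the $u(p)$, by the $f_i(p)$, and by the $e_i(p),h_i(p)$, respectively. By (\ref{ebracket}), $\fn$ is the part of $\tau_\sigma$ of negative weight, and $\tau_\sigma^{\ge0}=\fn^{\ge0}\oplus\fb^{\ge0}$.

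If $a_{ij}=0$, then applying $\ad h_i(p)$ to $[e_i(0),e_j(x)]=0$ shows that $e_i(p)$ commutes with $e_j(x)$ in $\tau$, and likewise for $f_i,f_j$. Using this, one checks on the relations that there is a homomorphism
\begin{equation}\label{eiota}
\iota:\tau_\sigma\rightarrow\tau,\qquad u[\varphi(z)]\mapsto\frac1N\sum_{k=0}^{N-1}(\sigma^ku)[\varphi(\omega^{-k}z)],\qquad \cent\mapsto N\cent.
\end{equation}
There is also a homomorphism $\tau\rightarrow\g\otimes\C[t^{\pm1}]$ with $u(p)\mapsto u\otimes t^p$ and $\cent\mapsto0$.

Suppose for the moment that $A$ is affine, of type $X_n^{(r)}$. Realize $\g$ modulo its center as the loop algebra $\bigoplus_m\dot\g_m\otimes s^m$, with $s$ of weight $\delta$ (see \cite{K}). With $R=\C[s^{\pm r},t^{\pm1}]$, the toroidal Lie algebra is
\[
\mathcal T=\Big(\bigoplus_{m\in\Z}\dot\g_m\otimes s^m\C[t^{\pm1}]\Big)\oplus\Omega^1_R/dR,\qquad
[X\varphi,X'\psi]=[X,X']\varphi\psi+\<X,X'\>\psi\,d\varphi.
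\]
The automorphism $\sigma$, combined with $t\mapsto\omega^{-1}t$, lifts to $\mathcal T$. We use the following result of \cite{MRY} and \cite{CJKT}: the fixed point algebra $\mathcal T^\sigma$ is the universal central extension of the $\sigma$-twisted loop algebra of $\g$, and it is generated by the elements $u^{[p]}\otimes t^{Np}$ for $u\in\fa$.

\begin{prop}
If $A$ is affine, then $\tau_\sigma\cong\mathcal T^\sigma$.
\end{prop}

\begin{proof}
The elements $u\otimes t^p$ satisfy the relations of $\tau$, so (\ref{eiota}) gives a surjection $\tau_\sigma\rightarrow\mathcal T^\sigma$. Let $Z$ be its kernel. The matrix $(\bar a_{ij})_{i,j\in J}$ has a positive null vector, so it is affine. As $\ad E_{i,0}$ and $\ad F_{i,0}$ are locally nilpotent, its Weyl group permutes the weights of $Z$.

Suppose that $Z$ has a weight which is not null, and choose a positive one $\beta$ of least height. Some simple reflection lowers the height of $\beta$, and must therefore make it negative. Hence $\beta$ is a multiple of some $\alpha_i$, and $\beta=\alpha_i$ because the $E_{i,n}$ commute. But the $E_{i,n}$ have linearly independent images, a contradiction. Thus all weights of $Z$ are null, so $Z$ commutes with every $E_{i,n}$ and $F_{i,n}$ and is central. Since $\tau_\sigma$ is perfect and $\mathcal T^\sigma$ is centrally closed, $Z=0$.
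\end{proof}

We return to general $A$. We say that a series has {\em pole order at most $n$} if its coefficient of $y^{-m}$ vanishes for all $m>n$.

\begin{de}\label{dW}
Let $\nu=(\nu_i)_{i\in J}$ be a family of partitions. Then $W(\nu)$ is the $\tau_\sigma^{\ge0}$-module generated by a vector $v$ subject to
\begin{gather}
E_{i,n}v=0,\qquad H_{i,n}v=\delta_{n,0}|\nu_i|v\qquad(i\in J,\ n\ge0),\label{ehw}\\
F_i^+(y)^av\ \text{ has pole order at most }\nu_i(a)\qquad(i\in J,\ a\ge1).\label{epole}
\end{gather}
When $N=1$ and $\nu$ has a single part $k$, at the node $i$, we write $\KR_{i,k}$ for $W(\nu)$.
\end{de}

For $\KR_{i,k}$, condition (\ref{epole}) amounts to the usual Kirillov-Reshetikhin relations $f_i(0)^{k+1}v=0$ and $f_j(n)v=0$ for $(j,n)\ne(i,0)$. We use the notation of Definition \ref{dW}, without the index $i$, for $\fsl_2[t]$.

\begin{lem}\label{lsl2}
Let $v$ be a vector in an $\fsl_2[t]$-module, with $E_nv=0$ and $H_nv=\delta_{n,0}\kappa v$ for $n\ge0$, where $\kappa\in\N$. Write $F^+(y)^a=\sum_mF^{(a)}_my^{-m}$.

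(a) If $F_0$ is nilpotent on $v$, then $F^+(y)^av$ has pole order at most $\kappa$ for all $a$.

(b) Let $\nu$ be a partition of $\kappa$, and let $\mathcal I$ be the ideal of $\C[F_0,F_1,\dots]$ generated by the $F^{(a)}_m$ with $m>\nu(a)$. Then $\mathcal Iv$ is an $\fsl_2[t]$-submodule.
\end{lem}

\begin{proof}
Let $H^+(y)=[E_0,F^+(y)]$. Then $H^+(y)v=\kappa y^{-1}v$ and $[H^+(y),F^+(y)]=2\partial_yF^+(y)$. Hence $E_0F^+(y)^av=a(\kappa y^{-1}+\partial_y)F^+(y)^{a-1}v$, that is,
\begin{equation}\label{eE0}
E_0F^{(a)}_{m+1}v=a(\kappa-m)F^{(a-1)}_mv.
\end{equation}
In (a), the submodule generated by $v$ is integrable for $\fsl_2$ with weights at most $\kappa$. So $F^+(y)^av=0$ for $a>\kappa$, and the assertion follows from (\ref{eE0}) by descending induction on $a$.

For (b), let $m+1>\nu(a)$. Either $m>\nu(a-1)$, or $m=\nu(a-1)=\nu(a)$, which forces $m=\kappa$. In both cases the right-hand side of (\ref{eE0}) lies in $\mathcal Iv$. Next, $[H_n,F^+(y)]$ differs from $-2y^nF^+(y)$ by a polynomial in $y$ with coefficients among the $F_k$. As $\nu(a-1)\le\nu(a)$, this gives $[H_n,\mathcal I]\subset\mathcal I$. Finally $E_n=\frac12[H_n,E_0]$, and the assertion follows by commuting $E_n$ past monomials in the $F_k$.
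\end{proof}

By part (a), if $\nu_i=(1^{\Lambda_i})$ for all $i$, then (\ref{epole}) may be replaced by $F_{i,0}^{\Lambda_i+1}v=0$. In this case $W(\nu)$ is the graded local Weyl module of highest weight $\Lambda=(\Lambda_i)_{i\in J}$.

\begin{prop}\label{ppres}
As an $\fn^{\ge0}$-module, $W(\nu)$ is generated by $v$ subject only to (\ref{epole}).
\end{prop}

\begin{proof}
The $H_{i,0}$ have linearly independent images in $\g\otimes\C[t^{\pm1}]$, so (\ref{ehw}) defines a one-dimensional $\fb^{\ge0}$-module. The induced $\tau_\sigma^{\ge0}$-module is free over $U(\fn^{\ge0})$ on $v$. In it, consider the subspace $\mathcal I_iv$ given by Lemma \ref{lsl2}(b) for the node $i$. It is stable under $E_{i,n}$ and $H_{i,n}$. For $j\in J\setminus\{i\}$, the $E_{j,n}$ annihilate it. By (\ref{ebracket}), $\ad H_{j,n}$ acts on the span of the $F_{i,k}$ as a multiple of some $\ad H_{i,n'}$ with $n'\ge0$. So $\mathcal I_iv$ is $\fb^{\ge0}$-stable, and the submodule it generates is $U(\fn^{\ge0})\mathcal I_iv$.
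\end{proof}

Set
\[
P(\nu)=U(\fn)\otimes_{U(\fn^{\ge0})}W(\nu).
\]
By Proposition \ref{ppres}, this is the $\fn$-module generated by $v$ subject to (\ref{epole}). The $F_{i,n}$ commute for fixed $i$, the series $F_i(y)-F_i^+(y)$ has no pole, and $\nu_i(a)$ is nondecreasing in $a$. By the binomial theorem, (\ref{epole}) is therefore equivalent to
\begin{equation}\label{epole2}
F_i(y)^av\ \text{ has pole order at most }\nu_i(a)\qquad(i\in J,\ a\ge1).
\end{equation}

\section{Construction of vertex algebras and their twisted modules}
In this section, we attach one vertex algebra to $W(\nu)$ in order to bound poles, and we construct another one on whose twisted module the bounds are attained.

Let $V$ be a vertex algebra with an automorphism $\sigma$ of period $N$, and let $M$ be a $\sigma$-twisted module. Write $Y_M(u,x)=\sum_pu(p)x^{-p-1}$. We recall from \cite{Li} the commutator formula
\begin{equation}\label{ecomm}
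[u(p),u'(p')]=\sum_{n\ge0}\binom pn\big((u^{[p]})_nu'\big)(p+p'-n).
\end{equation}
With $z_k=x_k^{1/N}$, it reads
\begin{equation}\label{ecomm2}
[Y_M(u,x_1),Y_M(u',x_2)]=\frac1N\sum_{k=0}^{N-1}\sum_{n\ge0}Y_M((\sigma^ku)_nu',x_2)\,\frac{\partial_{x_2}^n}{n!}\,x_1^{-1}\delta\Big(\frac{z_2}{\omega^kz_1}\Big).
\end{equation}
If $(\sigma^ku)_nu'=0$ for all $k$ and all $n\ge0$, then
\begin{equation}\label{eprod}
Y_M(u_{-1}u',x)=Y_M(u,x)Y_M(u',x).
\end{equation}

We also need the following theorem of \cite{Li}, whose toroidal version is the main construction of \cite{KLTW}. Let $M$ be a vector space. Let $U\subset\mathrm{Hom}(M,M((x^{1/N})))$ be a space of mutually local series which is stable under $\sigma:x^{1/N}\mapsto\omega^{-1}x^{1/N}$. Then $U$ generates a vertex algebra $\<U\>$ with $\sigma$ as an automorphism, and $M$ is a faithful $\sigma$-twisted $\<U\>$-module on which each series acts as itself.

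Let $M(\nu)$ be the $\tau_\sigma$-module induced from $W(\nu)$, with $\cent$ acting as $0$. By the P-B-W theorem it contains $P(\nu)$.

\begin{lem}
For $u\in\fa$ and $w\in M(\nu)$, we have $u(x)w\in M(\nu)((x^{1/N}))$.
\end{lem}

\begin{proof}
This holds for $w=v$. Suppose that it holds for $w$ and all $u$. By locality, $(x_1-x_2)^Ku(x_1)u'(x_2)w$ is lower truncated in both variables. Multiply it by $(x_1-x_2)^{-K}$, expanded in nonnegative powers of $x_2$. We see that the assertion holds for every $u'(p)w$.
\end{proof}

\begin{prop}\label{plocal}
Let $i,j\in I$ lie in different orbits and let $a\ge1$. On $M(\nu)$ we have
\[
\prod_{k=0}^{N-1}(\omega^kz_1-z_2)^{|a_{\sigma^ki,j}|}\cdot\big[f_i(x_1)^a,f_j(x_2)\big]=0.
\]
\end{prop}

\begin{proof}
Let $V$ be the vertex algebra generated by the series $u(x)$, $u\in\fa$, on $M(\nu)$. Denote the element $u(x)$ of $V$ by $u$. Compare (\ref{ebracket}) with (\ref{ecomm}), for $p+p'$ fixed and $p$ running through a coset of $\Z$. By faithfulness we obtain the products $(u^{[p]})_nu'$. Summing over the cosets gives the untwisted relations
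\[
u_0u'=[u,u'],\qquad u_nu'=0\quad(n\ge1)
\]
for all pairs covered by (\ref{ebracket}). Thus the nonnegative modes of $e_i,h_i,f_i$ define an action of $\fsl_2[t]$ on $V$. For this action, $f_j$ satisfies the hypotheses of Lemma \ref{lsl2} with $\kappa=|a_{ij}|$.

By (\ref{eserre}) and (\ref{ecomm}), some power of $\sum_{k<o_i}(f_{\sigma^ki})_0$ annihilates $f_j$. The summands commute, and distinct monomials in them have distinct weights for the operators $(h_{\sigma^ki})_0$. So $(f_i)_0$ is nilpotent on $f_j$. By Lemma \ref{lsl2}(a) and the binomial theorem, $Y(f_i,y)^af_j$ has pole order at most $|a_{ij}|$.

Set $u=(f_i)_{-1}^a\mathbf 1$. By (\ref{eprod}), $Y(u,y)=Y(f_i,y)^a$ on $V$, and $u$ acts on $M(\nu)$ as $f_i(x)^a$. The previous paragraph, applied to each $\sigma^ki$, gives $(\sigma^ku)_nf_j=0$ for $n\ge|a_{\sigma^ki,j}|$. The $(k,n)$ term of (\ref{ecomm2}) is annihilated by $(\omega^kz_1-z_2)^{n+1}$, and the assertion follows.
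\end{proof}

Next, we unfold the Dynkin diagram. Let $\ell$ be a common multiple of the $d_i$. Let $L_0$ be the free abelian group on symbols $\alpha_{il}$, for $i\in I$ and $1\le l\le\ell/d_i$. Attach to $\alpha_{il}$ the open interval $((l-1)d_i,\,ld_i)$. Define $\<\alpha_{il},\alpha_{il'}\>=2\delta_{l,l'}$ and, for $i\ne j$,
\[
\<\alpha_{il},\alpha_{jl'}\>=\begin{cases}-\min(|a_{ij}|,|a_{ji}|)&\text{if the two intervals meet,}\\0&\text{otherwise.}\end{cases}
\]
By (H1), for adjacent $i,j$ one of $d_i,d_j$ divides the other, so two such intervals are nested or disjoint. Put $\beta_{ia}=\alpha_{i1}+\cdots+\alpha_{ia}$. Counting intervals, we get
\begin{equation}\label{eunfold}
\sum_l\<\alpha_{il},\alpha_{jl'}\>=a_{ij},\qquad \<\beta_{ia},\beta_{jb}\>=B(i,a;j,b).
\end{equation}

Let $L=L_0\oplus L_0^*$, where the dual group $L_0^*$ is isotropic and pairs naturally with $L_0$. This is a nondegenerate even lattice, on which $\sigma$ acts by $\alpha_{il}\mapsto\alpha_{\sigma i,l}$. By (H2), ordering the orbits gives a $\sigma$-invariant integral bilinear form $b$ on $L$ with $b(\beta,\beta)=\frac12\<\beta,\beta\>$. Form the lattice vertex algebra $V_L$ with the cocycle $(-1)^b$. Then $\sigma$ lifts to $V_L$, with $\sigma e^\beta=e^{\sigma\beta}$.

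By \cite{Le}, \cite{DL} and \cite{BK}, there is a nonzero $\sigma$-twisted $V_L$-module $T=S\otimes\Omega$ of the following form. The space $S$ is the symmetric algebra on the Heisenberg modes $\beta(p)$ with $p<0$. The modes with $p>0$ annihilate $\Omega$, and the modes $\beta(0)$ act on it semisimply. Moreover,
\begin{equation}\label{elattice}
Y_T(e^\beta,x)=\mathcal E^-(\beta,x)\,\mathcal E^+(\beta,x)\,U_\beta\,x^{\beta(0)+\frac12\<\beta^{[0]},\beta^{[0]}\>-\frac12\<\beta,\beta\>},
\end{equation}
where $\mathcal E^\pm(\beta,x)=\exp\big(-\sum_{\pm p>0}\beta(p)x^{-p}/p\big)$, and $U_\beta$ is an invertible operator on $\Omega$ which shifts weights by $\beta^{[0]}$. From (\ref{ecomm}) we have
\begin{equation}\label{econtract}
\mathcal E^+(\beta,x_1)\mathcal E^-(\beta',x_2)=\mathcal E^-(\beta',x_2)\mathcal E^+(\beta,x_1)\prod_{k=0}^{N-1}\Big(1-\frac{z_2}{\omega^kz_1}\Big)^{\<\sigma^k\beta,\beta'\>}.
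\end{equation}

\begin{prop}
The space $T$ is a $\tau_\sigma$-module, on which $\cent$ acts as $\ell$ and $e_i(x)$, $f_i(x)$, $h_i(x)$ act as the vertex operators of
\[
e_i=\sum_le^{\alpha_{il}},\qquad f_i=-\sum_le^{-\alpha_{il}},\qquad h_i=\sum_l\alpha_{il}(-1)\mathbf 1.
\]
\end{prop}

\begin{proof}
For the pairs covered by (\ref{ebracket}), the first formula in (\ref{eunfold}) gives $u_0u'=[u,u']$, $u_1u'=\ell\<u,u'\>\mathbf 1$, and $u_nu'=0$ for $n\ge2$. So (\ref{ebracket}) follows from (\ref{ecomm}).

The first relation in (\ref{eserre}) holds because $|\<\alpha_{il},\alpha_{jl'}\>|\le K$. The zero modes of the sums of $e_i$, $h_i$ and $f_i$ over an orbit define an integrable action of $\fsl_2$ on $V_L$. For $j$ outside that orbit, $e_j$ is a lowest weight vector of weight $\bar a_{ij}$, and $f_j$ is a highest weight vector of weight $-\bar a_{ij}$. With (\ref{ecomm}) this gives the second relation.
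\end{proof}

For $i\in J$, set $\Phi_{il}(y)=y^{-1}xY_T(e^{-\alpha_{il}},x)$, so that $F_i(y)=-o_i\sum_l\Phi_{il}(y)$. For fixed $i$ these series commute and have square zero. Let $D$ be a set of $a$ indices, and let $\beta=\sum_{l\in D}\alpha_{il}$. Then $\<\beta,\beta\>=2a$ and $\<\beta^{[0]},\beta^{[0]}\>=2a/o_i$. So (\ref{eprod}) and (\ref{elattice}) give
\begin{equation}\label{estring}
\prod_{l\in D}\Phi_{il}(y)=\pm\,\mathcal E^-(-\beta,x)\,\mathcal E^+(-\beta,x)\,U_{-\beta}\,y^{-o_i\beta(0)}.
\end{equation}

\begin{lem}\label{lvector}
Let $\nu_i'=(\nu'_{i1},\nu'_{i2},\dots)$ be the partition conjugate to $\nu_i$. There is a nonzero $w\in\Omega$ with $o_i\alpha_{il}(0)w=\nu'_{il}w$ for all $i\in J$ and all $l$. There is an $\fn$-homomorphism $P(\nu)\rightarrow T$ which sends $v$ to $w$.
\end{lem}

\begin{proof}
The series $\Phi_{il}(y)$ involves only integral powers of $y$, so $o_i\alpha_{il}(0)$ has integral eigenvalues. Let $\alpha_{il}^*\in L_0^*$ be the dual basis. For $i\in J$, the operator $U_{\alpha_{il}^*}$ raises the eigenvalue of $o_i\alpha_{il}(0)$ by one and fixes the others. Hence $w$ exists. By (\ref{estring}), the pole order of $F_i(y)^aw$ is at most
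\[
\max_{|D|=a}\sum_{l\in D}\nu'_{il}\le\nu'_{i1}+\cdots+\nu'_{ia}=\nu_i(a).
\]
So $w$ satisfies (\ref{epole2}).
\end{proof}

\section{Characters, fusion products and Weyl modules}
In this section, we combine the two constructions of Section 3 to compute the character of $W(\nu)$, and we apply the result to fusion products and Weyl modules.

For a graded module $M$ generated by $v$, let $M_{\beta,d}$ be the subspace of weight $-\beta$ and degree $d$ relative to $v$. Set
\[
\ch_qM=\sum_{\beta,d}\dim M_{\beta,d}\;q^{-d}e^{-\beta},
\]
and let $\ch M$ be the character without the degree. Put $q_i=q^{N_i}$ and
\[
\bar B(i,a;j,b)=\sum_{k=0}^{N-1}B(\sigma^ki,a;j,b).
\]
For finitely supported families $m=(m_{ia})_{i\in J,\,a\ge1}$ in $\N$, define
\[
c_\nu(m)=\frac12\sum\bar B(i,a;j,b)m_{ia}m_{jb}-\sum N_i\nu_i(a)m_{ia},\qquad
\chi_\nu=\sum_mq^{c_\nu(m)}\prod_{i,a}\frac{e^{-am_{ia}\alpha_i}}{(q_i;q_i)_{m_{ia}}}.
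\]
Here $(X;q)_n=\prod_{k=0}^{n-1}(1-q^kX)$.

The next proposition is the heart of the proof.

\begin{prop}\label{pP}
We have $\ch_qP(\nu)=\chi_\nu$.
\end{prop}

\begin{proof}
Fix $\beta=\sum_{i\in J}n_i\alpha_i$, and let $\mathcal P$ be the graded dual of $\bigoplus_dP(\nu)_{\beta,d}$. For $\phi\in\mathcal P$, consider
\[
\phi\Big(\prod_{i\in J}\prod_{k=1}^{n_i}F_i(y_{ik})\,v\Big).
\]
We call $i$ the color of $y_{ik}$. Multiply this series by $(x_{ik}-x_{jk'})^K$ for all pairs of variables of different colors. The result is independent of the order of the factors, hence lower truncated in each variable. It has finitely many homogeneous components, so it is a Laurent polynomial. Thus, in every order, the series is an expansion of one rational function $R_\phi$, and $R_\phi$ determines $\phi$. This function is symmetric in the variables of each color, and it has no poles between variables of the same color.

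Let $\lambda=(\lambda_i)_{i\in J}$ be a family of partitions with $|\lambda_i|=n_i$. We call its parts {\em strings}. A string $\theta$ has a color $i_\theta$ and a length $a_\theta$, and we list the strings by color and then by length. Let $R_\phi^\lambda$ be the function obtained from $R_\phi$ by setting $a_\theta$ variables of color $i_\theta$ equal to $y_\theta$, for each $\theta$. Its expansion is $\phi\big(\prod_\theta F_{i_\theta}(y_\theta)^{a_\theta}v\big)$.

Order the partitions of each $n_i$ lexicographically, and order the families lexicographically by color. Set
\[
\mathcal P^\lambda=\{\phi\in\mathcal P\mid R_\phi^\mu=0\text{ for all }\mu>\lambda\},\qquad
\mathcal R^\lambda=\{R_\phi^\lambda\mid\phi\in\mathcal P^\lambda\}.
\]
For the least family, $R_\phi^\lambda=R_\phi$. So the $\mathcal P^\lambda$ form a filtration of $\mathcal P$ with successive quotients $\mathcal R^\lambda$. We claim that
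\begin{equation}\label{eclaim}
\mathcal R^\lambda=G_\lambda\,\mathcal S_\lambda,\qquad
G_\lambda=\prod_\theta y_\theta^{-\nu_{i_\theta}(a_\theta)}\prod_{\theta<\eta}\prod_{k=0}^{N-1}(\omega^kz_\theta-z_\eta)^{B(\sigma^ki_\theta,a_\theta;\,i_\eta,a_\eta)}.
\end{equation}
Here $\mathcal S_\lambda$ is the ring of polynomials in the $y_\theta$ which are symmetric in the strings of each color and length.

First we show $\mathcal R^\lambda\supset G_\lambda\mathcal S_\lambda$. Choose $\ell$ with $\ell/d_i\ge n_i$ for all $i\in J$, and take $w$ as in Lemma \ref{lvector}. Let $\psi$ be a functional on $T$ which vanishes on all weight spaces except the one obtained from the weight of $w$ by subtracting $\sum_{i\in J,\,l}\lambda'_{il}\alpha_{il}^{[0]}$. For any family $\mu$, expand $\prod_\theta F_{i_\theta}(y_\theta)^{a_\theta}w$, where $\theta$ runs over the strings of $\mu$. We get a sum over choices of sets $D_\theta$ of size $a_\theta$ in (\ref{estring}).

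The $\alpha_{il}^{[0]}$ with $i\in J$ are linearly independent. So a term survives under $\psi$ only if each $l$ lies in exactly $\lambda'_{il}$ of the sets of color $i$. This implies
\[
\lambda'_{i1}+\cdots+\lambda'_{in}\le\sum_{\theta:\,i_\theta=i}\min(n,a_\theta)=\mu'_{i1}+\cdots+\mu'_{in}\qquad(n\ge1).
\]
Hence $\lambda_i$ dominates $\mu_i$ for all $i$, and so $\mu\le\lambda$. If $\mu=\lambda$, equality forces $D_\theta=\{1,\dots,a_\theta\}$. By (\ref{eunfold}), (\ref{econtract}) and (\ref{estring}), the one surviving term is
\[
G_\lambda\cdot\psi\Big(\exp\Big(-\sum_{i\in J}\sum_{a,n\ge1}\frac{o_i}{n}\,\beta_{ia}(-n/o_i)\sum_{\theta:\,i_\theta=i,\,a_\theta=a}y_\theta^n\Big)w'\Big)
\]
for some nonzero $w'\in\Omega$. The modes $\beta_{ia}(-n/o_i)$ are algebraically independent in $S$. A suitable $\psi$ therefore turns the second factor into any prescribed monomial in the power sums, and these monomials span $\mathcal S_\lambda$. Pulling $\psi$ back to $P(\nu)$ and taking its component of the appropriate degree proves the inclusion. In particular, $G_\lambda$ is a function of the $y_\theta$.

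Next, let $\phi\in\mathcal P^\lambda$. We check that $R_\phi^\lambda/G_\lambda$ has no poles. There are three kinds of divisors to consider.

(i) The factor of a string $\theta$ can be moved next to $v$. By (\ref{epole2}), the pole of $R^\lambda_\phi$ at $y_\theta=0$ has order at most $\nu_{i_\theta}(a_\theta)$.

(ii) Let $\theta,\eta$ have colors $i\ne j$ and lengths $a,b$. Apply Proposition \ref{plocal} to $\theta$ and each of the $b$ variables of $\eta$, before these are set equal. We find that the pole along $\omega^kz_\theta=z_\eta$ has order at most $|a_{\sigma^ki,j}|b$. Exchanging the two strings gives the bound $|a_{j,\sigma^ki}|a$. So the order is at most $-B(\sigma^ki,a;j,b)$.

(iii) Let $\theta,\eta$ have the same color $i$ and lengths $a\ge b$. By (H2), their factor in $G_\lambda$ is a constant multiple of $(y_\theta-y_\eta)^{2b}$. Specialize $R_\phi$ as for $\lambda$, but leave the variables $y_1,\dots,y_b$ of $\eta$ free, and call the result $R'$. Setting $y_1=y_\theta$ replaces the parts $a,b$ by $a+1,1^{b-1}$. This gives a family $\mu>\lambda$, so $R'$ vanishes there. By symmetry, $\partial R'/\partial y_1$ at $y_1=y_\theta$ equals $\frac1{a+1}\partial R^\mu_\phi/\partial y_\theta$, which also vanishes. So $R'$ is divisible by $\prod_{k=1}^b(y_\theta-y_k)^2$, and $R_\phi^\lambda$ is divisible by $(y_\theta-y_\eta)^{2b}$.

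Thus $R_\phi^\lambda/G_\lambda$ is a polynomial. It has the required symmetry, and (\ref{eclaim}) is proved.

It remains to count degrees. Let each $z$ have degree $1$, so that a variable $y$ of color $i$ has degree $N_i$. If $\phi$ is supported in degree $d$, then $-d=\deg R_\phi+\sum_iN_in_i$. Let $m_{ia}$ be the number of strings of color $i$ and length $a$. As $\bar B(i,a;i,a)=2N_ia$, we have $\deg G_\lambda+\sum_iN_in_i=c_\nu(m)$. The Hilbert series of $\mathcal S_\lambda$ is $\prod(q_i;q_i)_{m_{ia}}^{-1}$. Summing over $\lambda$ and $\beta$ gives $\chi_\nu$.
\end{proof}

\begin{thm}\label{tchar}
The weight spaces of $W(\nu)$ are finite dimensional, and
\[
\ch_qW(\nu)=\chi_\nu/\chi_\emptyset,
\]
where $\emptyset$ is the family of empty partitions.
\end{thm}

\begin{proof}
By Proposition \ref{pP}, each $P(\nu)_{\beta,d}$ is finite dimensional, and it is zero for large $d$ when $\beta$ is fixed. The subspace $W(\nu)$ lies in degrees $d\ge0$, which gives the first assertion. By the P-B-W theorem, $P(\nu)\cong S(\fn/\fn^{\ge0})\otimes W(\nu)$ as graded spaces. Since $W(\emptyset)=\C$, the first factor has character $\chi_\emptyset$.
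\end{proof}

For the toroidal algebras $\mathcal T$ this can be made more explicit. Let $N=1$, and for $m$ as above set $p_{ia}=\nu_i(a)-\sum_{j,b}B(i,a;j,b)m_{jb}$. The unrestricted fermionic sum is
\[
\mathcal N_\nu=\sum_mq^{c_\nu(m)}\prod_{i,a}\frac{(q^{p_{ia}+1};q)_{m_{ia}}}{(q;q)_{m_{ia}}}\,e^{-am_{ia}\alpha_i}.
\]

\begin{coro}\label{ctor}
Let $N=1$ and let $A$ be of type $X_n^{(r)}$. Then
\[
\ch_qW(\nu)=\chi_\nu\cdot\prod_{\alpha>0}(qe^{-\alpha};q)_\infty^{\dim\g_\alpha}\prod_{k\ge1}(e^{-kr\delta};q)_\infty.
\]
Let $\Lambda(h_i)=|\nu_i|$, and let $\Lambda-\beta$ be dominant. The graded multiplicity in $W(\nu)$ of the irreducible $\g$-module $L(\Lambda-\beta)$ is the coefficient of $e^{-\beta}$ in
\[
\prod_{k\ge1}(1-e^{-kr\delta})\cdot\mathcal N_\nu.
\]
\end{coro}

\begin{proof}
The part of $\Omega_R^1/dR$ of weight $-kr\delta$ has the basis $s^{-kr}t^n\,dt$, $n\in\Z$. The subalgebra $\tau^{\ge0}$ maps onto $\g\otimes\C[t]$ and involves only polynomials in $t$. It contains the above forms for $n\ge0$, as one sees from $[Xt^{n+1},X']-[Xt^n,X't]$ with real root vectors $X,X'$. So $\fn/\fn^{\ge0}$ consists of $\g_{-\alpha}$ in each degree $\le-1$, and of one central vector of weight $-kr\delta$ in each degree $\le0$. This gives the first formula.

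The coefficients of $\chi_\nu$ are rational in $q$. The $q$-binomial theorem gives
\[
\frac{(q^{p+1};q)_m}{(q;q)_m}=\sum_{m'+m''=m}\frac{q^{pm''}}{(q;q)_{m'}(q^{-1};q^{-1})_{m''}}.
\]
Substituting this, we get $\mathcal N_\nu=\chi_\nu(q)\chi_\emptyset(q^{-1})$ (cf. \cite{Mo}). Under $q\mapsto q^{-1}$, the series $(X;q)_\infty^{-1}$ becomes $(qX;q)_\infty$. Hence the product formula for $\chi_\emptyset$ yields
\[
\prod_{k\ge1}(1-e^{-kr\delta})\cdot\mathcal N_\nu=\prod_{\alpha>0}(1-e^{-\alpha})^{\dim\g_\alpha}\cdot\ch_qW(\nu).
\]
Each homogeneous component of $W(\nu)$ is an integrable $\g$-module in category $\mathcal O$. The second assertion now follows from complete reducibility and the Weyl-Kac formula \cite{K}.
\end{proof}

\begin{rem}
In type $A_1^{(1)}$, take the Weyl module of level $\kappa$ with $\nu_0=(1^\kappa)$ and $\nu_1=\emptyset$. The coefficient of $e^{-\delta}$ in $\mathcal N_\nu$ is $1+q^{-1}+\cdots+q^{-\kappa}$. So $L(\Lambda-\delta)$ occurs once in each of the degrees $1,\dots,\kappa$. The Euler product removes the term of degree $0$, so it cannot be omitted.
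\end{rem}

We now let $q=1$. The argument in the next lemma is standard for Nahm sums (cf. \cite{KS}, \cite{GSWZ}).

\begin{lem}\label{lmult}
Let $(i_1,k_1),\dots,(i_n,k_n)$ be the colors and sizes of the parts of $\nu$. Then
\[
\ch W(\nu)=\prod_{u=1}^n\ch\KR_{i_u,k_u},
\]
where on the right we identify $\alpha_{\sigma i}$ with $\alpha_i$.
\end{lem}

\begin{proof}
Let $\chi$ be $\chi_\emptyset$ with each $e^{-a\alpha_i}$ replaced by an independent variable $\xi_{ia}$ of height $a$. For a family of integers $\gamma=(\gamma_{ia})$, let $T_\gamma$ be the substitution $\xi_{ia}\mapsto q_i^{\gamma_{ia}}\xi_{ia}$, and put $\rho_\gamma=T_\gamma\chi/\chi$. Then
\begin{equation}\label{ecocycle}
\rho_{\gamma+\gamma'}=T_{\gamma'}(\rho_\gamma)\,\rho_{\gamma'}.
\end{equation}
Let $\epsilon$ be the unit vector at $(i,a)$. Shifting $m_{ia}$ by one in $\chi-T_\epsilon\chi$ gives
\begin{equation}\label{erec}
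\rho_\epsilon=1-q_i^a\,\xi_{ia}\,\rho_\gamma,\qquad\text{where }\ \gamma_{jb}=\frac{\bar B(i,a;j,b)}{N_j}=\sum_{k=0}^{o_j-1}B(i,a;\sigma^kj,b).
\end{equation}

Suppose that all $\rho_\gamma$ have coefficients in $\Z[q^{\pm1}]$ in heights less than $h$. By (\ref{erec}), the $\rho_\epsilon$ have this property in height $h$ as well. By (\ref{ecocycle}), so do all $\rho_\gamma$. We may therefore set $q=1$. Then $\rho_\gamma=\prod Z_{ia}^{\gamma_{ia}}$, where the series $Z_{ia}$, extended to $i\in I$ by $Z_{\sigma i,a}=Z_{ia}$, satisfy
\[
Z_{ia}=1-\xi_{ia}\prod_{j\in I,\,b\ge1}Z_{jb}^{B(i,a;j,b)}.
\]
This system has a unique solution with constant terms $1$. So the $Z_{ia}$ are obtained from the corresponding series for $N=1$ by identifying $\xi_{\sigma i,a}$ with $\xi_{ia}$. By Theorem \ref{tchar}, $\ch W(\nu)=\prod_{i\in J,\,a}Z_{ia}^{-\nu_i(a)}$ at $\xi_{ia}=e^{-a\alpha_i}$. The assertion follows because $\nu_i(a)$ is additive in the parts.
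\end{proof}

The assignment $u(p)\mapsto p\,u(p-1)$, $\cent\mapsto0$ preserves the relations of $\tau$. It defines a derivation which is locally nilpotent on $\tau^{\ge0}$. So for $c\in\C$ there is an automorphism $u[\varphi(z)]\mapsto u[\varphi(z+c)]$ of $\tau^{\ge0}$. Denote by $\KR_{i,k}(c)$ the pullback of $\KR_{i,k}$. Recall from \cite{FL} that a {\em fusion product} is the associated graded module of a cyclic tensor product, for the filtration by the degree in the enveloping algebra.

\begin{thm}\label{tfusion}
Let $(i_u,k_u)$ be as in Lemma \ref{lmult}. Let $c_1,\dots,c_n\in\C$ be such that the $nN$ numbers $\omega^kc_u$ are distinct. Regard
\[
\mathcal K=\KR_{i_1,k_1}(c_1)\otimes\cdots\otimes\KR_{i_n,k_n}(c_n)
\]
as a $\tau_\sigma^{\ge0}$-module through $\iota$. Then $\mathcal K$ is generated by the tensor product $v$ of the highest weight vectors, and $\operatorname{gr}\mathcal K\cong W(\nu)$. In particular, the fusion product does not depend on $c_1,\dots,c_n$.
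\end{thm}

\begin{proof}
By Theorem \ref{tchar}, each vector of $\KR_{i,k}(c)$ is annihilated by $f_j[\varphi]$ whenever $\varphi$ vanishes to sufficiently high order at $c$. Fix a pure tensor, an index $u$, a node $j\in I$ and a polynomial $\psi$. Choose $\varphi$ which agrees with $N\psi$ to high order at $c_u$ and vanishes to high order at all the other points $\omega^kc_{u'}$. By (\ref{eiota}), $f_j[\varphi]$ acts on the pure tensor as $f_j[\psi]$ acting on the $u$-th factor alone. Hence $v$ generates $\mathcal K$.

The relations (\ref{ehw}) hold in $\operatorname{gr}\mathcal K$. Let $f^{(u)}$ denote $f_{i_u}(0)$ acting on the $u$-th factor. By (H2) and the relations of $\KR_{i,k}$,
\[
F_i^+(y)^av=\Big(\sum_{u:\,i_u=i}\frac{f^{(u)}}{y-c_u^{N_i}}\Big)^av,\qquad (f^{(u)})^{k_u+1}v=0.
\]
So $F_i^+(y)^av$ becomes a polynomial after multiplication by $\prod_{u:\,i_u=i}(y-c_u^{N_i})^{\min(a,k_u)}$, which is monic of degree $\nu_i(a)$. For $m>\nu_i(a)$, this expresses the coefficient of $y^{-m}$ through coefficients of smaller degree. Thus (\ref{epole}) holds in $\operatorname{gr}\mathcal K$, and there is a surjection $W(\nu)\rightarrow\operatorname{gr}\mathcal K$. It is an isomorphism by Lemma \ref{lmult}.
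\end{proof}

Let $\Lambda=(\Lambda_i)\in\N^J$. The {\em global Weyl module} $\mathbb W(\Lambda)$ is the $\tau_\sigma^{\ge0}$-module generated by $v$ subject to
\[
E_{i,n}v=0,\qquad H_{i,0}v=\Lambda_iv,\qquad F_{i,0}^{\Lambda_i+1}v=0.
\]
The $H_{i,n}$ act on it from the right, by $(Xv)\cdot H_{i,n}=XH_{i,n}v$. We use two facts about $\fsl_2$ (see \cite{CP}, \cite{CFK}). First, this action factors through the polynomial ring
\[
\mathcal A_\Lambda=\bigotimes_{i\in J}\C[y_{i1},\dots,y_{i\Lambda_i}]^{S_{\Lambda_i}},\qquad H_{i,n}\mapsto\sum_ky_{ik}^n.
\]
Second, if $\prod_k(y-y_{ik})=\sum_m\pi_my^m$, then $\sum_m(F_{i,m+n}v)\cdot\pi_m=0$ for $n\ge0$.

For a point $\mathbf y=(y_{ik})$, the {\em local Weyl module} $W(\Lambda,\mathbf y)$ is the fiber of $\mathbb W(\Lambda)$ at $\mathbf y$. If all $y_{ik}\ne0$, there is also a local Weyl module $\widetilde W(\Lambda,\mathbf y)$ for the full algebra $\tau_\sigma$. It is generated by $v$ subject to $\cent v=0$, $F_{i,0}^{\Lambda_i+1}v=0$, and $E_{i,n}v=0$, $H_{i,n}v=\sum_ky_{ik}^nv$ for all $n\in\Z$.

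We can now prove the toroidal form of the Chari-Pressley conjecture.

\begin{thm}\label{tweyl}
Every weight space of $\mathbb W(\Lambda)$ is a free $\mathcal A_\Lambda$-module of finite rank. For every $\mathbf y$ we have
\[
\ch W(\Lambda,\mathbf y)=\prod_{i\in J}(\ch\KR_{i,1})^{\Lambda_i},
\]
and with $\nu_i=(1^{\Lambda_i})$ we have
\[
\ch_q\mathbb W(\Lambda)=\frac{\chi_\nu}{\chi_\emptyset}\prod_{i\in J}\frac1{(q_i^{-1};q_i^{-1})_{\Lambda_i}}.
\]
If all $y_{ik}\ne0$, then $\widetilde W(\Lambda,\mathbf y)\cong W(\Lambda,\mathbf y)$ as $\tau_\sigma^{\ge0}$-modules.
\end{thm}

\begin{proof}
Fix a weight, and let $D$ be its multiplicity in $W(\nu)=W(\Lambda,0)$. The corresponding weight space of $\mathbb W(\Lambda)$ is $\N$-graded. By the graded Nakayama lemma, it is a quotient of $\mathcal A_\Lambda^D$.

For generic $\mathbf y$, choose $c_{ik}$ with $c_{ik}^{N_i}=y_{ik}$. By Theorem \ref{tfusion}, $\bigotimes_{i,k}\KR_{i,1}(c_{ik})$ is a quotient of $W(\Lambda,\mathbf y)$ in which the given weight has multiplicity $D$. So every element of the kernel in $\mathcal A_\Lambda^D$ vanishes at a dense set of points, and the kernel is zero. This proves freeness. The two character formulas follow from Lemma \ref{lmult} and Theorem \ref{tchar}.

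Now assume that all $y_{ik}\ne0$, and put $\Pi(x)=\prod_{i,k}(x-y_{ik}^{o_i})$. Call a vector $w$ of either module {\em torsion} if, for some $n$, we have $u[\Pi^n\varphi]w=0$ for all $u\in\fa$ and all $\varphi$. Here $\varphi$ runs over $\C[z]$ for $W(\Lambda,\mathbf y)$ and over $\C[z^{\pm1}]$ for $\widetilde W(\Lambda,\mathbf y)$. The generator $v$ is torsion by the second fact above; in the Laurent case, apply the $H_{i,n}$ with $n<0$ to that relation.

Let $w$ be torsion. By locality, the map $\varphi\otimes\psi\mapsto u[\varphi]u'[\psi]w$ vanishes on the ideal generated by $\Pi(x_2)^n$ and $(x_1-x_2)^K\Pi(x_1)^n$. This ideal contains $\Pi(x_1)^{2n+K}$, so $u'[\psi]w$ is torsion. Hence all vectors in both modules are torsion.

As $\Pi(0)\ne0$, every Laurent polynomial in $z$ is congruent to a polynomial modulo $\Pi^n$. It follows that $v$ generates $\widetilde W(\Lambda,\mathbf y)$ over $\tau_\sigma^{\ge0}$, which gives a surjection $W(\Lambda,\mathbf y)\rightarrow\widetilde W(\Lambda,\mathbf y)$. The same congruences define operators $u[\varphi]$ on $W(\Lambda,\mathbf y)$ for all Laurent polynomials $\varphi$. With $\cent=0$, the relations of $\tau_\sigma$ involve only products of such $\varphi$ and the rotations $z\mapsto\omega^kz$, both of which respect the congruences. These relations hold for polynomials, so they hold in general. Thus $W(\Lambda,\mathbf y)$ is a $\tau_\sigma$-module in which $v$ satisfies the defining relations of $\widetilde W(\Lambda,\mathbf y)$. This provides the inverse map.
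\end{proof}

\begin{thebibliography}{GSWZ}
\small
\bibitem[AK]{AK} E. Ardonne and R. Kedem, Fusion products of Kirillov-Reshetikhin modules and fermionic multiplicity formulas, {\em J. Algebra} {\bf 308} (2007).

\bibitem[BK]{BK} B. Bakalov and V. Kac, Twisted modules over lattice vertex algebras, in: {\em Lie Theory and Its Applications in Physics V}, World Scientific, 2004; arXiv:math/0402315.

\bibitem[BuK]{BuK} M. Butorac and S. Ko\v zi\'c, Principal subspaces for the affine Lie algebras in types $D$, $E$ and $F$, {\em J. Algebraic Combin.} {\bf 56} (2022).

\bibitem[BS]{BS} M. Butorac and C. Sadowski, Combinatorial bases of principal subspaces of modules for twisted affine Lie algebras of type $A_{2l-1}^{(2)}$, $D_l^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$, {\em New York J. Math.} {\bf 25} (2019).

\bibitem[CFK]{CFK} V. Chari, G. Fourier and T. Khandai, A categorical approach to Weyl modules, {\em Transform. Groups} {\bf 15} (2010).

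\bibitem[CIK]{CIK} V. Chari, B. Ion and D. Kus, Weyl modules for the hyperspecial current algebra, {\em Int. Math. Res. Not.} (2015).

\bibitem[CLe]{CLe} V. Chari and T. Le, Representations of double affine Lie algebras, in: {\em A Tribute to C. S. Seshadri}, Birkh\"auser, 2003.

\bibitem[CLo]{CLo} V. Chari and S. Loktev, Weyl, Demazure and fusion modules for the current algebra of $\fsl_{r+1}$, {\em Adv. Math.} {\bf 207} (2006).

\bibitem[CP]{CP} V. Chari and A. Pressley, Weyl modules for classical and quantum affine algebras, {\em Represent. Theory} {\bf 5} (2001).

\bibitem[CJKT]{CJKT} F. Chen, N. Jing, F. Kong and S. Tan, Twisted toroidal Lie algebras and Moody-Rao-Yokonuma presentation, {\em Sci. China Math.} {\bf 64} (2021).

\bibitem[DK]{DK} P. Di Francesco and R. Kedem, Proof of the combinatorial Kirillov-Reshetikhin conjecture, {\em Int. Math. Res. Not.} (2008).

\bibitem[DL]{DL} C. Dong and J. Lepowsky, The algebraic structure of relative twisted vertex operators, {\em J. Pure Appl. Algebra} {\bf 110} (1996).

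\bibitem[FL]{FL} B. Feigin and S. Loktev, On generalized Kostka polynomials and the quantum Verlinde rule, {\em Amer. Math. Soc. Transl. Ser. 2} {\bf 194} (1999).

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.

\bibitem[FK]{FK} G. Fourier and D. Kus, Demazure modules and Weyl modules: the twisted current case, {\em Trans. Amer. Math. Soc.} {\bf 365} (2013).

\bibitem[FoL]{FoL} G. Fourier and P. Littelmann, Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions, {\em Adv. Math.} {\bf 211} (2007).

\bibitem[GSWZ]{GSWZ} S. Garoufalidis, P. Scholze, C. Wheeler and D. Zagier, The Habiro ring of a number field, arXiv:2412.04241.

\bibitem[G]{G} G. Georgiev, Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace, {\em J. Pure Appl. Algebra} {\bf 112} (1996).

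\bibitem[Ha]{Ha} T. Hausel, Kac's conjecture from Nakajima quiver varieties, {\em Invent. Math.} {\bf 181} (2010).

\bibitem[He]{He} D. Hernandez, Drinfeld coproduct, quantum fusion tensor category and applications, {\em Proc. London Math. Soc.} {\bf 95} (2007).

\bibitem[K]{K} V. Kac, {\em Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Ko]{Ko} R. Kodera, Level one Weyl modules for toroidal Lie algebras, {\em Lett. Math. Phys.} {\bf 110} (2020).

\bibitem[KLTW]{KLTW} F. Kong, H. Li, S. Tan and Q. Wang, Twisted modules for toroidal vertex algebras, {\em J. Pure Appl. Algebra} {\bf 220} (2016).

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson-Thomas invariants, {\em Commun. Number Theory Phys.} {\bf 5} (2011).

\bibitem[KNT]{KNT} A. Kuniba, T. Nakanishi and Z. Tsuboi, The canonical solutions of the $Q$-systems and the Kirillov-Reshetikhin conjecture, {\em Comm. Math. Phys.} {\bf 227} (2002).

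\bibitem[Le]{Le} J. Lepowsky, Calculus of twisted vertex operators, {\em Proc. Natl. Acad. Sci. USA} {\bf 82} (1985).

\bibitem[Li]{Li} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, {\em Contemp. Math.} {\bf 193} (1996).

\bibitem[MRY]{MRY} R. Moody, S. Eswara Rao and T. Yokonuma, Toroidal Lie algebras and vertex representations, {\em Geom. Dedicata} {\bf 35} (1990).

\bibitem[Mo]{Mo} S. Mozgovoy, Fermionic forms and quiver varieties, arXiv:math/0610084.

\bibitem[MPS]{MPS} S. Mukherjee, S. K. Pattanayak and S. S. Sharma, Weyl modules for toroidal Lie algebras, {\em Algebr. Represent. Theory} {\bf 26} (2023).

\bibitem[Na]{Na} H. Nakajima, Quiver varieties and Kac-Moody algebras, {\em Duke Math. J.} {\bf 91} (1998).

\bibitem[N1]{N1} K. Naoi, Weyl modules, Demazure modules and finite crystals for non-simply laced type, {\em Adv. Math.} {\bf 229} (2012).

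\bibitem[N2]{N2} K. Naoi, Tensor products of Kirillov-Reshetikhin modules and fusion products, {\em Int. Math. Res. Not.} (2017).

\bibitem[PS]{PS} R. K. Pandey and S. S. Sharma, Weyl modules for twisted toroidal Lie algebras, preprint.
\end{thebibliography}

\end{document}
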